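\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Be}{\mathord}{mcy}{"42}
\newcommand{\HH}{\mathrm H}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\Der}{\mathcal D}
\newcommand{\Res}{\mathrm R}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

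\title[Twisted Cartan Subgroups]{Twisted Cartan Subgroups\\ with Applications to Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \DJ onlagi\'c's theorem that, over a global function field, the Brauer-Manin obstruction is the only one to the Hasse principle and to weak approximation on homogeneous spaces of groups with split unipotent radical and with smooth connected geometric stabilizer.

After a fibration step, the stabilizer is replaced by one of its Cartan subgroups, twisted by a cocycle in the Weyl group. The argument uses no bands and no structure theory of pseudo-reductive stabilizers, and all the stabilizers occurring in it are smooth and connected.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 1981, J.-J.\ Sansuc showed that the Brauer-Manin obstruction accounts for the failures of the Hasse principle and of weak approximation on torsors of connected linear groups over number fields (\cite{San81}, then excluding factors of type $E_8$). M.\ Borovoi extended this in \cite{Brv96} to homogeneous spaces with connected stabilizers, building on his abelianization of nonabelian $\HH^2$ in \cite{Brv93}. Over global function fields, C.\ Demarche and D.\ Harari treated reductive groups with reductive stabilizers in \cite{DH22}; see also \cite{Tha24}. A.\ \DJ onlagi\'c treated commutative groups in \cite{Don24}. He then proved in \cite[Thm.\ 5.3.1]{Don25} the theorem for all smooth connected groups with split unipotent radical and all smooth connected stabilizers.

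The proof in \cite{Don25}, which is the only one known to us, has three long parts:
\begin{itemize}
\item A theory of bands on the fppf site, with representability and abelianization theorems that depend on the classification of pseudo-reductive groups
\item A comparison of the Brauer-Manin obstruction with the Poitou-Tate pairing against the Springer class, through an fppf version of the extended Picard complex
\item Approximation lemmas for the first cohomology of groups which need not be smooth
\end{itemize}
We prove the same theorem without any of these. (The results of \cite{Don25} on bands have their own interest and are not reproved here.) The main results of this paper are:
\begin{itemize}
\item If the stabilizer of a homogeneous space is smooth, connected and has no geometric characters, then any finite collection of local points lifts to a torsor over the global field -- Theorem \ref{thmdom}
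\item The theorem of \cite{Don25} on the Brauer-Manin obstruction, in full -- Theorem \ref{thmmain}
\end{itemize}

The simplification comes mostly from the first result. Let $H$ be the stabilizer and $W$ its Weyl group. Each Galois cocycle $\omega$ in $W$ defines a homogeneous space lying over the given one, whose stabilizer is a Cartan subgroup of $H$. A Cartan subgroup is nilpotent, whether or not $H$ is reductive, so this new space is controlled by one class $\eta_\omega$ in commutative cohomology. We choose $\omega$ freely at finitely many places, so as to lift the given points and kill $\eta_\omega$ there. At the other places we have no control over $\omega$, but none is needed: if $\eta_1$ vanishes at a place, then every $\eta_\omega$ does (Lemma \ref{lemkey}).

Several ideas are taken from earlier work. The fibration in Section \ref{secappl} is that of \cite{Brv96}, which is also adapted in \cite[\S5.3]{Don25}. We change the auxiliary group so that the fibers have smooth connected stabilizers. The use of group extensions and of normalizers of Cartan subgroups goes back to T.\ Springer (\cite{Spr66}; see \cite{LZ26} for a recent use of such methods over imperfect fields). Killing a class in $\HH^2$ with a torus that is anisotropic at chosen places is the method of Kneser, Harder and Douai (\cite[Ch.\ 6]{PR94}, \cite{Dou76}), extended beyond tori in \cite[\S4.2]{Don25}. Lemma \ref{lemkey} is an abelian analogue of the theorem of P.\ Gille and M.\ S.\ Raghunathan on the types of maximal tori in quasi-split groups (\cite{Gil04}, \cite{Rag04}), which we do not use.

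In \textit{Section \ref{seccomm}} we recall Z.\ Rosengarten's duality theorems and deduce what we need about commutative groups. In \textit{Section \ref{secweyl}} we prove the first main result, and in \textit{Section \ref{secappl}} the second. \textit{Appendix \ref{secapp}} prepares the acting group, by quoting the classification of pseudo-reductive groups and the arithmetic of simply connected groups. These are also inputs of \cite{Don25}, as is Rosengarten's duality. No result of \cite{Don24} or \cite{Don25} is used.

\begin{rem}
Throughout, $k$ is a global function field of characteristic $p$, and $S$ is a finite, possibly empty, set of places. We put $k_S=\prod_{v\in S}k_v$, so $X(k_S)$ is a single point when $S=\varnothing$. We fix separable closures $k_s\subseteq k_{v,s}$, with Galois groups $\Gamma\supseteq\Gamma_v$. Algebraic groups are affine and act on the left. The derived subgroup of $H$ is $\Der H$, and $\Res$ denotes Weil restriction. Cohomology is fppf, which for smooth groups over a field is Galois cohomology. We write $\Br=\HH^2(-,\Gm)$ and $\widehat B=\mathcal Hom(B,\Gm)$. The subgroup $\Sh^i_S\subseteq\HH^i(k,-)$ consists of the classes that vanish at all $v\notin S$, and $\Sh^i=\Sh^i_\varnothing$.

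We use freely that smooth morphisms are open on $k_v$-points. We also use the basic theory of smooth connected groups, as in \cite[\S\S10--12, 15, 18]{Bor91} and \cite[App.\ A]{CGP15}. In particular, such a group has a maximal torus defined over the ground field, and its maximal tori are conjugate over the separable closure. The centralizer of a torus acting on it is smooth and connected. Its Cartan subgroups are nilpotent and are mapped onto Cartan subgroups by surjections.
\end{rem}

\section{Commutative Groups}\label{seccomm}

In the first subsection we state the duality theorems. In the second we deduce two vanishing lemmas. In the third we treat torsors of commutative groups, keeping track of the Brauer classes involved.

\subsection{A Reminder on Duality}
The theorem numbers below are those of the arXiv version of \cite{Ros23}.

\begin{thm}[{\cite[Thms.\ 1.2.3, 1.2.11, 1.2.10]{Ros23}}]\label{thmdual}
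Let $B$ be a commutative algebraic group over $k$.
\begin{enumerate}[(a)]
\item The cup product identifies $\HH^2(k_v,\widehat B)$ with the group of continuous characters of finite order of $B(k_v)$.
\item A family in $\bigoplus_{v\in S}\HH^2(k_v,\widehat B)$ whose character of $B(k_S)$ vanishes on $B(k)$ comes from an element of $\Sh^2_S(\widehat B)$.
\item There is a perfect pairing of finite groups $\Sh^1(B)\times\Sh^2(\widehat B)\to\QZ$.
\end{enumerate}
\end{thm}

The pairing in (c) is defined as follows (\cite[\S\S2.9, 5.13]{Ros23}). The cohomology groups involved are computed by \v Cech cochains for finite field extensions. Represent the two classes by cocycles $\xi$ and $\alpha$. Since $\HH^3(k,\Gm)=0$, there is a $2$-cochain $h$ in $\Gm$ with $\mathrm dh=\xi\cup\alpha$. For each $v$, choose any $0$-cochain $t_v$ in $B$ over $k_v$ with $\mathrm dt_v=\xi$. Up to sign, the value of the pairing is
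\begin{equation}\label{eqpt}
\sum\nolimits_v\inv_v[t_v\cup\alpha-h].
\end{equation}

We also need the classical Tate-Nakayama duality (included in \cite[Thms.\ 1.2.2, 1.2.5, 1.2.9]{Ros23}). Let $T$ be a torus with character module $\Lambda$. Over $k_v$, the finite groups $\HH^1(k_v,T)$ and $\HH^1(\Gamma_v,\Lambda)$ are dual, and $\HH^2(k_v,T)=0$ if $\Lambda^{\Gamma_v}=0$. Over $k$, there is an exact sequence, where $^*$ denotes $\mathrm{Hom}(-,\QZ)$:
\begin{equation}\label{eqtn}
\HH^1(k,T)\to\bigoplus\nolimits_v\HH^1(k_v,T)\to\HH^1(\Gamma,\Lambda)^*\to\HH^2(k,T)\to\bigoplus\nolimits_v\HH^2(k_v,T).
\end{equation}

\subsection{Vanishing Lemmas}
Call a smooth connected commutative group \textit{split} if it is the product of a split torus and a split unipotent group. Every smooth connected commutative group becomes split over a finite extension, possibly inseparable.

\begin{lem}\label{lemind}
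Let $K/k$ be finite, let $M$ be a split commutative $K$-group, and let $A=\Res_{K/k}(M)$. Then $A$ is smooth and connected, and $\Sh^2_S(\widehat A)=0$.
\end{lem}
\begin{proof}
The group $A$ is the product of a power of $\Res_{K/k}(\Gm)$ and a split unipotent group. So it is an open subvariety of an affine space, and $\HH^1(k,A)=0$ by Hilbert's theorem 90. By reciprocity, a class $\alpha\in\Sh^2_S(\widehat A)$ defines a character of $A(k_S)$ that vanishes on the dense subgroup $A(k)$. By Theorem \ref{thmdual}(a), $\alpha$ lies in $\Sh^2(\widehat A)$. This group is dual to $\Sh^1(A)=0$.
\end{proof}

Call a smooth connected commutative group \textit{anisotropic} if its maximal torus is anisotropic, that is, if it has no nontrivial cocharacter over the ground field. Unipotent groups are included.

\begin{lem}\label{lemanis}
Let $M$ be a smooth connected commutative group.
\begin{enumerate}[(a)]
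\item If $M$ is defined and anisotropic over $k_v$, then $\HH^2(k_v,M)=0$.
\item If $M$ is defined over $k$ and anisotropic over some $k_{v_0}$, then $\Sh^2(M)=0$ and the map $\HH^1(k,M)\to\bigoplus_{v\ne v_0}\HH^1(k_v,M)$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the maximal torus of $M$, and let $U=M/T$. Let $F$ be the ground field and let $K/F$ be a finite extension splitting $U$. Then $U$ embeds in the split unipotent group $A=\Res_{K/F}(U_K)$, and the quotient $A'=A/U$ is split too. Both $A$ and $A'$ have no higher cohomology. Hence, over $F$ and all its extensions, $\HH^2(-,U)=0$ and $\HH^1(-,U)$ is the cokernel of $A\to A'$ on points. Since $\HH^2(k_v,T)=0$ in the situation of (a), this proves (a).

For (b), we use the standard consequence of Lang's theorem that global classes in $\HH^1$ and $\HH^2$ of these groups vanish at almost all places. Write $\rho^i_M$ for the map $\HH^i(k,M)\to\bigoplus_{v\neq v_0}\HH^i(k_v,M)$.

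The map $A\to A'$ is smooth with connected kernel, so it has open image on points over the adeles away from $v_0$. As a variety, $A'$ is an affine space, so $A'(k)$ is dense in these adelic points. Therefore $\rho^1_U$ is surjective.

The character module $\Lambda$ of $T$ has $\Lambda^{\Gamma_{v_0}}=0$, and so
$$\HH^1(\Gamma,\Lambda)=(\Lambda\otimes\QZ)^\Gamma\subseteq(\Lambda\otimes\QZ)^{\Gamma_{v_0}}=\HH^1(\Gamma_{v_0},\Lambda).$$
Dually, the summand $\HH^1(k_{v_0},T)$ in \eqref{eqtn} already maps onto $\HH^1(\Gamma,\Lambda)^*$. As $\HH^2(k_{v_0},T)=0$, it follows that $\rho^1_T$ is surjective and $\rho^2_T$ is injective. Now compare the exact sequence
$$\HH^1(k,T)\to\HH^1(k,M)\to\HH^1(k,U)\to\HH^2(k,T)\to\HH^2(k,M)\to0$$
with the sum of its local analogues over $v\neq v_0$. The two four-lemmas show that $\rho^1_M$ is surjective and $\rho^2_M$ is injective.
\end{proof}

\subsection{Torsors of Commutative Groups}
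The next proposition is essentially the smooth connected case of the main results of \cite{Don24}. Its proof follows the argument for tori in \cite[\S6.2]{Sko01}. We include it because it is short, and because we need property (ii).

\begin{prop}\label{propcomm}
Let $B$ be a smooth connected commutative $k$-group, and let $Y$ be a $B$-torsor with points over every $k_v$. There are classes $b_\alpha\in\Br(Y)$, for $\alpha\in\Sh^2_S(\widehat B)$, such that:
\begin{enumerate}[(i)]
\item For $v\notin S$, the image of $b_\alpha$ in $\Br(Y_{k_v})$ comes from $\Br(k_v)$.
\item For any $k$-scheme $\Sigma$, any $y\in Y(\Sigma)$ and any $\beta\in B(\Sigma)$, we have $b_\alpha(\beta+y)=b_\alpha(y)-\beta\cup\alpha$ in $\Br(\Sigma)$.
\item If $(y_v)\in\prod_vY(k_v)$ satisfies $\sum_v\inv_vb_\alpha(y_v)=0$ for all $\alpha$, then $(y_v)_{v\in S}$ lies in the closure of $Y(k)$ in $Y(k_S)$.
\end{enumerate}
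\end{prop}
\begin{proof}
Let $K/k$ be a sufficiently large finite extension and let $y_0\in Y(K)$. The formula $t(y)=y_0-y$ defines a $0$-cochain $t\in B(Y_K)$ for the covering $Y_K\to Y$. Its coboundary is the constant cocycle $\xi=\mathrm{pr}_2^*y_0-\mathrm{pr}_1^*y_0$, which represents $\pm[Y]$. Represent $\alpha$ by a cocycle for $K/k$, and choose $h$ with $\mathrm dh=\xi\cup\alpha$. Then $t\cup\alpha-h$ is a $2$-cocycle for $Y_K\to Y$, and we let $b_\alpha$ be its class.

Property (ii) holds because $t(\beta+y)=t(y)-\beta$. If $v\notin S$, then $\alpha=\mathrm d\gamma$ over $k_v$, and $\mathrm d(t\cup\gamma)=\xi\cup\gamma+t\cup\alpha$. Over $k_v$, the class $b_\alpha$ is thus represented by the constant cocycle $-\xi\cup\gamma-h$. This is (i).

For (iii), first take $\alpha\in\Sh^2(\widehat B)$. The sum $\sum_v\inv_vb_\alpha(y_v)$ is exactly \eqref{eqpt} with $t_v=t(y_v)$. So $[Y]=0$ by Theorem \ref{thmdual}(c). Pick $y\in Y(k)$ and put $\beta_v=y_v-y$. By (ii) and reciprocity,
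$$\sum\nolimits_{v\in S}\inv_v(\beta_v\cup\alpha)=0\qquad\text{for all }\alpha\in\Sh^2_S(\widehat B).$$
By Theorem \ref{thmdual}(a),(b), the image of $(\beta_v)_{v\in S}$ in the locally profinite group $B(k_S)/\overline{B(k)}$ is then killed by every continuous character of finite order.

It remains to see that this group has finite exponent, as such characters then separate its points. Some power of $p$ maps $B$ into its maximal torus $T$. If $K'/k$ is a finite Galois extension splitting $T$, then $[K':k]\,T(k_S)$ consists of norms from $T(K'\otimes k_S)$. These lie in $\overline{T(k)}$, because $T(K')$ is dense in $T(K'\otimes k_S)$.
\end{proof}

\section{Stabilizers without Characters}\label{secweyl}

In this section $G$ is any smooth connected $k$-group, and all homogeneous spaces have smooth connected geometric stabilizers. The first subsection describes these spaces by group extensions and settles the solvable case. The second proves two lemmas on root systems. The third reduces stabilizers without characters to the solvable case.

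\subsection{Homogeneous Spaces and Extensions}\label{ssecext}
Give $G(k_s)\rtimes\Gamma$ the product topology, with $G(k_s)$ discrete.

\begin{defn}
An \textit{isotropy group} is an open subgroup $E\subseteq G(k_s)\rtimes\Gamma$ which maps onto $\Gamma$ and satisfies $E\cap G(k_s)=H(k_s)$ for a smooth connected subgroup $H\subseteq G_{k_s}$. We call $H$ the \textit{kernel} of $E$. Since $H(k_s)$ is dense in $H$, the kernel is determined and normalized by $E$.
\end{defn}

If $Z$ is a homogeneous space and $z\in Z(k_s)$, then the stabilizer of $z$ in $G(k_s)\rtimes\Gamma$ is an isotropy group. Its kernel is the stabilizer of $z$ in $G_{k_s}$. Conversely, given $E$, choose for each $\sigma\in\Gamma$ an element $g_\sigma\sigma\in E$. The formula $gH\mapsto\sigma(g)g_\sigma^{-1}H$ defines a semilinear action of $\Gamma$ on the quasi-projective variety $G_{k_s}/H$, which is continuous because $E$ is open. By Galois descent we get a homogeneous space $Z_E$ with a base point $z$ whose stabilizer is $E$. An inclusion $E'\subseteq E$ gives an equivariant $k$-morphism $Z_{E'}\to Z_E$.

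The same holds over $k_v$. We write $E_v$ for the stabilizer of $z$ in $G(k_{v,s})\rtimes\Gamma_v$. It is generated by $H(k_{v,s})$ and $E\cap(G(k_s)\rtimes\Gamma_v)$. A point $g^{-1}z$, with $g\in G(k_{v,s})$, is $k_v$-rational exactly when $g\Gamma_vg^{-1}\subseteq E_v$. So a point $z_v=g^{-1}z\in Z_E(k_v)$ gives a splitting
$$s_v:\Gamma_v\to E_v,\qquad\sigma\mapsto g\sigma g^{-1}.$$
Changing $g$ conjugates $s_v$ by an arbitrary element of $H(k_{v,s})$. Consequently, for $E'\subseteq E$:
\begin{equation}\label{eqlift}
\text{$z_v$ lifts to $Z_{E'}(k_v)$ if some $H(k_{v,s})$-conjugate of $s_v$ takes values in $E'_v$.}
\end{equation}

Conjugation by $E$ induces a semilinear action of $\Gamma$ on $H/\Der H$. This defines a smooth connected commutative $k$-group $M_E$. As $\Der H$ is smooth, $E/(\Der H)(k_s)$ is an extension of $\Gamma$ by $M_E(k_s)$. We denote its class by
$$\eta(E)\in\HH^2(k,M_E).$$
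This class is compatible with localization, with conjugation by $G(k_s)$, and with inclusions $E'\subseteq E$. It vanishes at $v$ if $Z_E(k_v)\neq\varnothing$, and it vanishes at almost all $v$ in any case.

\begin{defn}
A point $z_S\in Z(k_S)$ is \textit{dominated} if there are a $G$-torsor $P$ over $k$ and an equivariant morphism $P\to Z$ such that $z_S$ lifts to $P(k_S)$. For $S=\varnothing$, this just asserts the existence of $P\to Z$.
\end{defn}

\begin{lem}\label{lemsolv}
Let $E$ be an isotropy group with solvable kernel $H$. Suppose that $\eta(E)_v=0$ for all $v$, and that $M_E$ is anisotropic over $k_{v_0}$ for some $v_0\notin S$. Then every $z_S\in Z_E(k_S)$ is dominated.
\end{lem}
\begin{proof}
We use induction on $\dim H$. If $H=1$, then $Z_E$ is itself a torsor. Otherwise, Lemma \ref{lemanis}(b) gives $\eta(E)=0$, so $E/(\Der H)(k_s)\to\Gamma$ has a continuous splitting $s$. For $v\in S$, the image of $s_v$ modulo $\Der H$ differs from $s$ by a cocycle of $\Gamma_v$ in $M_E$. By Lemma \ref{lemanis}(b) again, we may modify $s$ by a global cocycle so that these differences become coboundaries.

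The preimage $E'$ of $s(\Gamma)$ in $E$ is an isotropy group with kernel $\Der H$. Since $H(k_{v,s})$ maps onto $M_E(k_{v,s})$, the point $z_S$ lifts to $Z_{E'}(k_S)$ by \eqref{eqlift}. The group $\Der H$ is unipotent and of smaller dimension. By Lemma \ref{lemanis}(a), $E'$ therefore satisfies the hypotheses, and the induction applies.
\end{proof}

\subsection{Cocycles in Weyl Groups}\label{sseccoc}
Let $\Phi$ be a reduced root system spanning a real vector space $V$, with base $\Delta$ and Weyl group $W$. Suppose that $\Gamma$ acts on $V$ through a finite Galois group, preserving $\Phi$ and $\Delta$. Then $\Gamma$ acts on $W$, which becomes a finite \'etale $k$-group. A cocycle $\omega$ of $\Gamma$ or $\Gamma_v$ in $W$ defines a \textit{twisted action} $\sigma\mapsto\omega_\sigma\sigma$ on $V$. We call $\omega$ \textit{elliptic} if this action fixes no nonzero vector.

The first lemma is Kneser's theorem on anisotropic tori for quasi-split groups. We prove it with the twisted Coxeter elements of \cite{Spr74}.

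\begin{lem}\label{lemell}
For every $v$, there is an elliptic cocycle of $\Gamma_v$ in $W$.
\end{lem}
\begin{proof}
Let $I\subseteq\Gamma_v$ be the inertia group and $\varphi$ a Frobenius element. Fix an inner product invariant under $W$ and $\Gamma_v$. The vectors $a_O=\sum_{a\in O}a$, for the $I$-orbits $O\subseteq\Delta$, form a basis of $V^I$ which is permuted by $\varphi$. Let $w_O$ be the longest element of the subgroup of $W$ generated by the reflections in $O$. It commutes with $I$, sends $O$ to $-O$ and fixes $O^\perp$. Hence it acts on $V^I$ as the reflection in $a_O$, and changes only the coordinate indexed by $O$.

Choose one orbit from each cycle of $\varphi$, say $O_1,\dots,O_m$, and put $w=w_{O_1}\cdots w_{O_m}\in W^I$. There is a cocycle of $\Gamma_v/I=\widehat{\mathbf Z}$ in $W^I$ which sends $\varphi$ to $w$. A vector fixed by its twisted action is an $x\in V^I$ with $w\varphi x=x$.

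The coordinates of $x$ and $\varphi x$ then agree except possibly at the $O_j$. They also have the same sum over each cycle, so $\varphi x=x$. Thus $wx=x$. As the factors of $w$ change different coordinates, each of them fixes $x$. So $x$ is orthogonal to every $a_{O_j}$ and, being fixed by $\varphi$, to every $a_O$. Hence $x=0$.
\end{proof}

\begin{lem}\label{lemwa}
For every finite set $S'$ of places, $\HH^1(k,W)\to\prod_{v\in S'}\HH^1(k_v,W)$ is surjective.
\end{lem}
\begin{proof}
Let $\Theta$ be the $k$-torus whose character module is the weight lattice $\Pi$ of $\Phi$. The group $W$ acts faithfully on it. The ring $k_s[\Pi]^W$ is a polynomial ring in the orbit sums of the fundamental weights (\cite[VI, \S3, no.\ 4, Thm.\ 1]{Bou68}, valid in any characteristic), and $\Gamma$ permutes these sums. So $\Theta/W$ is an affine space over $k$, by Hilbert's theorem 90. Over a dense open subset $\mathcal O\subseteq\Theta/W$, the quotient map is a $W$-torsor $\Theta^\circ\to\mathcal O$.

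Let $\omega_v$ be a local cocycle. The points of $\mathcal O(k_v)$ whose fiber has class $[\omega_v]$ are the images of the $k_v$-points of the twist of $\Theta^\circ$ by $\omega_v$. They form an open set, since this twist is \'etale over $\mathcal O$. The set is nonempty, since the twist is dense and open in a $k_v$-torus. By weak approximation, some point of $\mathcal O(k)$ lies in these open sets for all $v\in S'$. Its fiber gives the required global class.
\end{proof}

\subsection{Passing to a Cartan Subgroup}
Let $E$ be an isotropy group whose kernel $H$ has no nontrivial character over $\overline k$. Equivalently, the quotient $\overline H$ of $H_{\overline k}$ by its unipotent radical is semisimple. Choose a maximal torus $T\subseteq H$, with centralizer $C$ and normalizer $N$ in $H$. Let $\Phi$ be the root system of $\overline H$ with respect to $T$, and fix a base $\Delta$. The roots span $V=\mathrm X^*(T)\otimes\mathbf R$. The group $N/C$ is \'etale, so $N(k_s)/C(k_s)$ is the Weyl group $W$ of $\Phi$ (\cite[11.20]{Bor91}).

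Let $E^T$ be the normalizer of $T$ in $E$. It is open, and it maps onto $\Gamma$ because the maximal tori of $H$ are conjugate under $H(k_s)$. The quotient $E^T/C(k_s)$ is an extension of $\Gamma$ by $W$ which acts on $V$ and preserves $\Phi$. As $W$ permutes the bases simply transitively, the stabilizer of $\Delta$ maps isomorphically onto $\Gamma$. This puts us in the situation of Subsection \ref{sseccoc}, with
$$E^T/C(k_s)=W\rtimes\Gamma,\qquad\text{and likewise}\qquad E_v^T/C(k_{v,s})=W\rtimes\Gamma_v.$$

For a cocycle $\omega$ of $\Gamma$ in $W$, let $E^\omega\subseteq E^T$ be the preimage of $\{\omega_\sigma\sigma:\sigma\in\Gamma\}$. It is an isotropy group with the nilpotent kernel $C$. Replacing $\omega$ by a cohomologous cocycle conjugates $E^\omega$ by an element of $N(k_s)$. We write $M_\omega=M_{E^\omega}$ and $\eta_\omega=\eta(E^\omega)$. Since $\Der C$ is unipotent, the maximal torus of $M_\omega$ is $T$ with the twisted Galois action. In particular, $M_\omega$ is anisotropic over $k_v$ when $\omega|_{\Gamma_v}$ is elliptic.

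\begin{lem}\label{lemkey}
If $\eta_1$ vanishes at a place $v$, then $\eta_\omega$ vanishes at $v$ for every $\omega$.
\end{lem}
\begin{proof}
We work over $k_v$ and drop the index $v$ from $E$ and $\eta$. Let $\mathrm X_*(T)^\omega$ be the lattice of cocharacters fixed by the twisted action. Choose $\lambda$ in it so general that every root orthogonal to $\lambda$ is orthogonal to the whole lattice. After replacing $\omega$ by a cohomologous cocycle, we may assume that $\lambda$ is dominant. For $\sigma\in\Gamma_v$, the cocharacter $\sigma\lambda=\omega_\sigma^{-1}\lambda$ is dominant and lies in $W\lambda$, so it equals $\lambda$.

The stabilizer $E_\lambda$ of $\lambda$ in $E$ therefore contains both $E^1$ and $E^\omega$. It is an isotropy group whose kernel is the centralizer $L$ of $\lambda$ in $H$. The first inclusion gives $\eta(E_\lambda)=0$. The second then shows that $\eta_\omega$ is killed by the homomorphism
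$$q:M_\omega\to M_{E_\lambda},\qquad\text{which over $k_{v,s}$ is}\qquad C/\Der C\to L/\Der L.$$
This map is surjective, because $C$ is a Cartan subgroup of $L$. Its kernel $(C\cap\Der L)/\Der C$ is smooth and connected, because $C\cap\Der L$ is the centralizer of $T$ in $\Der L$. By Lemma \ref{lemanis}(a) and the cohomology sequence of $q$, it suffices to show that $\ker q$ is anisotropic.

A $k_v$-cocharacter of $\ker q$ is an element $\mu\in\mathrm X_*(T)^\omega$ with image in $\Der L$. The group $L$ maps into the centralizer $\overline L$ of $\lambda$ in $\overline H$, so $\mu$ lands in $\Der\overline L$. The roots of the reductive group $\overline L$ are orthogonal to $\lambda$, hence to $\mu$. So $\mu$ is central in $\overline L$. As the center of $\Der\overline L$ is finite, $\mu$ is trivial.
\end{proof}

\begin{thm}\label{thmdom}
Let $G$ be a smooth connected $k$-group. Let $Z$ be a homogeneous space of $G$ whose geometric stabilizer is smooth, connected and has no nontrivial character over $\overline k$. Then every $z_S\in Z(k_S)$ is dominated.
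\end{thm}
\begin{proof}
Write $Z=Z_E$ and keep the notation above. Let $v\in S$ and $z_v=g^{-1}z$. The stabilizer of $z_v$ has a maximal torus $T_v$ defined over $k_v$, and we may choose $g$ so that $gT_vg^{-1}=T$. Then $s_v$ takes values in $E^T_v$. Its image in $W\rtimes\Gamma_v$ defines a cocycle $\omega_v$.

Choose a finite set $S'\supsetneq S$ outside of which $\eta_1$ vanishes. For $v\in S'\setminus S$, let $\omega_v$ be an elliptic cocycle (Lemma \ref{lemell}). By Lemma \ref{lemwa}, some global cocycle $\omega$ is cohomologous to $\omega_v$ at every $v\in S'$. Then $\eta_\omega$ vanishes at every place:
\begin{itemize}
\item For $v\in S$, a conjugate of $s_v$ takes values in $E^\omega_v$, so $z_v$ lifts to $Z_{E^\omega}(k_v)$ by \eqref{eqlift}.
\item For $v\in S'\setminus S$, the group $M_\omega$ is anisotropic over $k_v$, and Lemma \ref{lemanis}(a) applies.
\item For $v\notin S'$, Lemma \ref{lemkey} applies.
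\end{itemize}
By Lemma \ref{lemsolv}, with any $v_0\in S'\setminus S$, the lift of $z_S$ to $Z_{E^\omega}(k_S)$ is dominated. Hence so is $z_S$.
\end{proof}

\section{Applications}\label{secappl}

In the first subsection we recall the obstruction. In the second we construct an auxiliary torsor. In the third we prove the main theorem, by fibering this torsor over a space covered by Proposition \ref{propcomm}, with fibers covered by Theorem \ref{thmdom}.

\subsection{The Brauer-Manin Obstruction}
Let $X$ be a smooth geometrically integral $k$-variety with points over every $k_v$; equivalently, $X(\mathbf A)\neq\varnothing$. Put
$$\Be_S(X)=\ker\Big(\Br(X)/\Br(k)\longrightarrow\prod\nolimits_{v\notin S}\Br(X_{k_v})/\Br(k_v)\Big),\qquad\Be(X)=\Be_\varnothing(X).$$
For $c\in\Be_S(X)$ and $(x_v)\in\prod_vX(k_v)$, the sum $\sum_v\inv_vc(x_v)$ is finite and depends only on $(x_v)_{v\in S}$. Let $X(k_S)^{\Be_S}$ be the set of points of $X(k_S)$ for which all these sums vanish. It contains $\overline{X(k)}$, by reciprocity and the local constancy of evaluation. For $S=\varnothing$, the sum is a homomorphism $BM_X:\Be(X)\to\QZ$.

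We will use that the Brauer group of a regular integral scheme injects into that of its function field (\cite[III.2.22]{Mil80}). With the Mayer-Vietoris sequence, this shows that Brauer classes on the members of a finite open cover glue to a global class as soon as they agree at the generic point.

\subsection{An Auxiliary Torsor}
The corresponding step in \cite[\S4]{Brv96} and \cite[Prop.\ 5.3.3]{Don25} embeds the toric part of $H/\Der H$ in an auxiliary group. We embed all of $H/\Der H$, so that no unipotent kernel is left over. We also obtain the torsor directly as a Weil restriction, so that there is no obstruction to its existence.

\begin{lem}\label{lemaux}
Let $X$ be a homogeneous space of a smooth connected $k$-group $G$, with smooth connected geometric stabilizer $H$. There are a group $A$ as in Lemma \ref{lemind} and a Zariski-locally trivial $A$-torsor $\pi:X'\to X$ with the following property. The action of $G$ lifts to $X'$ and makes it a homogeneous space of $G\times A$, whose geometric stabilizer is the graph of a homomorphism $H\to A$ with kernel $\Der H$.
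\end{lem}
\begin{proof}
Choose a finite extension $K/k$ and a point $x\in X(K)$, with stabilizer $H\subseteq G_K$, such that $M=H/\Der H$ is split. Then $P=G_K/\Der H$ is a $G_K$-equivariant $M$-torsor over $X_K=G_K/H$. Put
$$A=\Res_{K/k}(M),\qquad X'=X\times_{\Res_{K/k}(X_K)}\Res_{K/k}(P).$$
For a $k$-algebra $R$, a point of $X'(R)$ is a point of $X(R)$ together with a lift of it to $P(R\otimes_kK)$. The groups $G$ and $A$ act on $X'$ and commute, and $A$ acts simply transitively on the lifts of a given point. If $R$ is local, then $R\otimes_kK$ is semilocal, so a lift exists because $M$ is filtered by copies of $\Gm$ and $\Ga$. Thus $X'\to X$ is a Zariski-locally trivial $A$-torsor, and $G\times A$ acts transitively on $X'$.

Let $x'\in X'(K)$ lie over $x$. Its stabilizer is the graph of a homomorphism $\mu:H\to A_K$. As $A$ is commutative, $\Der H\subseteq\ker\mu$. For $K$-algebras $R$, the multiplication $R\otimes_kK\to R$ defines a $G_K$-equivariant morphism $X'_K\to P$ over $X_K$. So $\ker\mu$ fixes a point of $P$ above $x$, and the stabilizer of such a point is $\Der H$. Hence $\ker\mu=\Der H$.
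\end{proof}

\subsection{The Main Result and Proof}

\begin{thm}[{\cite[Thm.\ 5.3.1]{Don25}}]\label{thmmain}
Let $k$ be a global function field and let $G$ be an extension of a pseudo-reductive $k$-group by a split unipotent group. Let $X$ be a homogeneous space of $G$ with smooth connected geometric stabilizer, and suppose that $X(\mathbf A)\neq\varnothing$.
\begin{enumerate}[a)]
\item If $BM_X=0$, then $X(k)\neq\varnothing$.
\item For every finite set $S$ of places, $\overline{X(k)}=X(k_S)^{\Be_S}$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (a) is the case $S=\varnothing$ of (b), which the argument includes. Let $x_S\in X(k_S)^{\Be_S}$ and let $\mathcal U\subseteq X(k_S)$ be an open neighborhood of it. We must find a point of $X(k)$ in $\mathcal U$.

\smallskip
\textit{Step 1: The fibration.} Replace $G$ by the group $\widetilde G$ of Proposition \ref{propcover}. The stabilizer $H$ remains smooth and connected. Now $G$ has a smooth connected normal subgroup $D$ such that $G/D$ is commutative, $\HH^1(k,D)=1$, and $D(k)$ is dense in $D(k_S)$.

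Take $\pi:X'\to X$ as in Lemma \ref{lemaux}, and regard $D$ as a subgroup of $G'=G\times A$. Write $X'=Z_E$, where $E$ is an isotropy group for $G'$ with kernel $H'$. The group $J=D\cdot H'$ is smooth and connected. It is normal in $G'_{k_s}$ because $G'/D$ is commutative. It is also normalized by $E$, so it descends to $k$. The isotropy group $J(k_s)E$ thus defines a torsor $Y$ of the smooth connected commutative group $B=G'/J$, with a smooth $G'$-equivariant morphism
$$f:X'\to Y.$$
The fibers of $f$ are homogeneous spaces of $D$ with geometric stabilizer $D\cap H'$. Since $\Der H\subseteq D$, the description of $H'$ as a graph gives $D\cap H'=\Der H$. This group is smooth and connected. Over $\overline k$ it is an extension of a semisimple group by a unipotent one, so it has no nontrivial character.

\smallskip
\textit{Step 2: Brauer classes on $X$.} Local points lift along $\pi$, so $X'$ and $Y$ have points over every $k_v$. Let $\alpha\in\Sh^2_S(\widehat B)$, and let $b_\alpha\in\Br(Y)$ be given by Proposition \ref{propcomm}. By Lemma \ref{lemind}, the homomorphism $A\to B$ takes $\alpha$ to $0$ in $\HH^2(k,\widehat A)$. Property (ii) then shows that, for any $k$-scheme $\Sigma$ and any $x'\in X'(\Sigma)$, the class $b_\alpha(f(x'))\in\Br(\Sigma)$ depends only on $\pi(x')$.

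In particular, the pullbacks of $f^*b_\alpha$ by Zariski-local sections of $\pi$ agree on overlaps. They glue to a class $c_\alpha\in\Br(X)$, which satisfies
\begin{equation}\label{eqdesc}
c_\alpha(\pi(x'))=b_\alpha(f(x'))\qquad\text{for all $v$ and all }x'\in X'(k_v).
\end{equation}
For $v\notin S$, property (i) shows that $c_\alpha$ is constant on a dense open subset of $X_{k_v}$, hence on all of $X_{k_v}$. So $c_\alpha$ defines an element of $\Be_S(X)$.

\smallskip
\textit{Step 3: A rational point of the base.} Choose points $x'_v\in X'(k_v)$ for all $v$, lifting $x_v$ when $v\in S$. By \eqref{eqdesc} and the hypothesis on $x_S$, we have $\sum_v\inv_vb_\alpha(f(x'_v))=0$ for all $\alpha$. By property (iii), the point $(f(x'_v))_{v\in S}$ lies in the closure of $Y(k)$. Since $f$ is smooth, $f(\pi^{-1}\mathcal U)$ is an open neighborhood of this point. It therefore contains some $y\in Y(k)$. The fiber $Z=f^{-1}(y)$ then has a $k_S$-point $z_S$ in $\pi^{-1}\mathcal U$.

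\smallskip
\textit{Step 4: A rational point of the fiber.} Theorem \ref{thmdom}, applied to the group $D$, gives a $D$-torsor $P$ and a morphism $P\to Z$ along which $z_S$ lifts. As $\HH^1(k,D)=1$, we have $P\simeq D$, so $P(k)$ is dense in $P(k_S)$. The preimage of $\mathcal U$ under $P\to Z\subseteq X'\to X$ is open and nonempty in $P(k_S)$. It thus contains a point of $P(k)$, whose image is a point of $X(k)$ in $\mathcal U$.
\end{proof}

\appendix
\section{Pseudo-reductive Groups}\label{secapp}

This appendix supplies the group $\widetilde G$ used in Step 1 above. It is the only place where the hypothesis on $G$ or the classification of pseudo-reductive groups enters. The construction is the one in \cite[Cor.\ A.3.5]{Don25}, but we need nothing about forms of the resulting groups.

\subsection{A Cover of the Acting Group}
We quote three facts. The first two apply because a global function field, like each of its completions, has imperfection degree $1$.

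\begin{enumerate}[(1)]
\item Every pseudo-reductive $k$-group is a product $Q_1\times Q_2$, with
$$Q_1=\big(\Res_{k'/k}(G_1)\rtimes C\big)/\Res_{k'/k}(C_1),\qquad Q_2=\Res_{k''/k}(G_2).$$
Here $k'$ and $k''$ are finite, possibly empty, products of finite extensions of $k$. The group $C$ is commutative pseudo-reductive, $C_1$ is a Cartan subgroup of $G_1$, and $\Res_{k'/k}(C_1)$ is embedded centrally. Each fiber of $G_1$ is either simply connected and absolutely simple, or basic exotic. Each fiber of $G_2$ is basic non-reduced. See \cite[Thms.\ 5.1.1, 10.2.1, Def.\ 10.1.9, Prop.\ 10.1.4]{CGP15}.

\item A basic exotic or basic non-reduced group over a global function field $K$ has a homomorphism to a group $G^\flat$ which is bijective on points over $K$ and over all its completions. In the exotic case, $G^\flat$ is semisimple and simply connected, and the map is bijective on $\HH^1(K,-)$. In the non-reduced case, $G^\flat=\Res_{K^{1/2}/K}(\mathrm{Sp}_{2n})$, and the group has trivial $\HH^1$ over $K$. See \cite[Prop.\ 7.3.3]{CGP15} and \cite[Thms.\ 2.3.6, 2.3.8]{Con12}.

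\item A simply connected semisimple group over a global function field has trivial $\HH^1$ (\cite{Har75}) and satisfies weak approximation. The latter follows from strong approximation (\cite{Pra77}) away from an auxiliary place at which the group splits.
\end{enumerate}

\begin{prop}\label{propcover}
Let $G$ be an extension of a pseudo-reductive $k$-group $Q$ by a split unipotent group $U$. There are a surjection $\widetilde G\to G$ with smooth connected kernel and a smooth connected normal subgroup $D\subseteq\widetilde G$ such that $\widetilde G/D$ is commutative, $\HH^1(k,D)=1$, and $D(k)$ is dense in $D(k_S)$ for every finite $S$.
\end{prop}
\begin{proof}
Write $Q=Q_1\times Q_2$ as in (1), and put
$$\widetilde Q=\big(\Res_{k'/k}(G_1)\rtimes C\big)\times Q_2,\qquad D_0=\Res_{k'/k}(G_1)\times Q_2,\qquad\widetilde G=G\times_Q\widetilde Q.$$
The kernel $\Res_{k'/k}(C_1)$ of $\widetilde G\to G$ is smooth and connected, being the Weil restriction of such a group. Let $D$ be the preimage of $D_0$ in $\widetilde G$. Then $\widetilde G/D=C$, and $D$ is an extension of $D_0$ by $U$.

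The bijections on local points in (2) are homeomorphisms, by the open mapping theorem for locally compact groups. So (2) and (3) show that the fibers of $G_1$ and $G_2$ have trivial $\HH^1$ and satisfy weak approximation. Both properties pass to Weil restrictions (for $\HH^1$ by Shapiro's lemma, \cite[Lem.\ 4.1.6]{Con12}), hence to $D_0$.

Finally, torsors of $U$ over affine schemes are trivial. So $\HH^1(k,D)=1$ by the cohomology sequence, and $D$ is isomorphic as a variety to the product of $D_0$ and an affine space. Thus $D$ satisfies weak approximation.
\end{proof}

\end{document}
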